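\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\stab}{\mathsf{stab}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Groups with few Busemann points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Cayley graph of an infinite finitely generated group $G$ has a Busemann point whose stabilizer is locally finite or virtually $\Z$. In particular, $G$ is virtually $\Z$ as soon as all Busemann points of one Cayley graph have finite orbits. We also show that if the Busemann points have $o(r^d)$ distinct restrictions to the ball of radius $r$, and the finite subgroups of $G$ have bounded order, then $G$ has polynomial growth of degree at most $d$. This is sharp for every $d$. These results extend theorems of Ron-George and Yadin, and of Bodart, Ron-George and Yadin.
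\end{abstract}

\maketitle

\section{Introduction}

Horofunctions serve as a substitute for linear functionals on a metric space, see \cite{Karlsson21}. On a Cayley graph they also carry algebraic information, because a horofunction restricts to a homomorphism on its own stabilizer. Karlsson \cite{Karlsson08} proposed to approach Gromov's theorem \cite{Gromov81} by finding a horofunction with a finite orbit, and Walsh \cite{Walsh11} found such orbits for nilpotent groups. That line of work looks for large stabilizers. Here we look for small ones, in order to learn what a small boundary says about the group.

The case of a finite boundary is understood. Tointon and Yadin \cite{TY16} showed that a graph of linear growth has finitely many Busemann points. Ron-George and Yadin \cite{RY} proved that an infinite finitely generated group is virtually $\Z$ if and only if \emph{every} Cayley graph has finitely many Busemann points. Their proof adds a generator so as to create a Busemann point with a small stabilizer. They conjectured that \emph{one} Cayley graph should suffice. This was proved by Bodart, Ron-George and Yadin \cite{BRY}, using annihilators and a separate analysis of virtually Abelian groups.

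Our main result, Theorem \ref{thm:main}, says that a Busemann point with a small stabilizer is already present in every Cayley graph of every infinite group. The theorem of \cite{BRY} follows at once, and its hypothesis can be weakened considerably.

Once the boundary is infinite, its cardinality says little about growth. The Heisenberg groups have countably many Busemann points, while the Cartan group, which is also nilpotent, has a continuum of them for its standard generators \cite{BT}. We therefore count the Busemann points that can be told apart within a ball of radius $r$. Theorems \ref{thm:inequalities} and \ref{thm:degree} compare this number with the volume growth. They place the finite case as the first in a sequence of statements, one for each degree of polynomial growth.

\subsection{Notation and precise statement of results}

Throughout, $G$ is an infinite group with a finite symmetric generating set $S$, and $\Gamma=\Gamma(G,S)$ is the Cayley graph. We write $d(x,y)=|x^{-1}y|$ for its metric, $B_r=\{x : |x|\le r\}$, and $V(r)=|B_r|$.

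For $x\in G$ let $b_x(y)=d(x,y)-|x|$. A \define{horofunction} is a pointwise limit of functions $b_{x_n}$ with $|x_n|\to\infty$. Horofunctions are integer valued, $1$-Lipschitz, and vanish at $1$. They form the compact space $\p\Gamma=\bigcap_n\overline{\{b_x : |x|\ge n\}}$. If $\gamma$ is an infinite geodesic, then $b_{\gamma_t}$ converges to a horofunction $\gamma_\infty$ \cite[Lemma 3.2]{RY}. Such limits are the \define{Busemann points}. The group acts by
$$ x.h(y)=h(x^{-1}y)-h(x^{-1}), $$
and $\stab(h)$ denotes the stabilizer of $h$. A group is \define{locally finite} if all its finitely generated subgroups are finite.

\begin{theorem}\label{thm:main}
Every Cayley graph of an infinite finitely generated group $G$ has a Busemann point $h$ such that $\stab(h)$ is locally finite or virtually $\Z$.

Moreover, given a subgroup $H\le G$ of infinite index, $h$ can be chosen so that in addition $\stab(h)\cap H$ is locally finite.
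\end{theorem}

\begin{proof}
By Proposition \ref{prop:maximal}, every horofunction is dominated by a Busemann point that is maximal in $\p\Gamma$ for the pointwise order. Lemma \ref{lem:main} shows that the stabilizer of any such point has the required form.

Now let $[G:H]=\infty$. Choose distinct cosets $Hx_n$, with $x_n$ a shortest element of its coset. Then $|x_n|\to\infty$ and $b_{x_n}\ge0$ on $H$. So some horofunction is non-negative on $H$, and hence so is some maximal horofunction $h$. On $\stab(h)\cap H$ the function $h$ is a non-negative homomorphism, so it vanishes there. By Lemma \ref{lem:main}, this subgroup is locally finite.
\end{proof}

Define the \define{Busemann growth} of $\Gamma$ by
$$ \beta(r)=\big|\{\, h|_{B_r} \ : \ h \text{ is a Busemann point}\,\}\big| . $$
This function is non-decreasing. It is bounded exactly when there are finitely many Busemann points.

\begin{corollary}\label{cor:equivalences}
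For any fixed Cayley graph of $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is virtually $\Z$.
\item Every Busemann point has a finite orbit.
\item There is an element $g$ of infinite order such that every Busemann point has a finite $\langle g\rangle$-orbit.
\item The kernel of the action on the Busemann points is not locally finite.
\item $\beta(r)\le r$ for some $r\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (1) there are finitely many Busemann points \cite{TY16}, and (2)--(5) follow.

Assume (2), and take $h$ from Theorem \ref{thm:main}. Then $\stab(h)$ has finite index, so it is infinite and finitely generated. It is therefore virtually $\Z$, which gives (1).

Under (3), every stabilizer contains an infinite subgroup of $\langle g\rangle$. By the second part of Theorem \ref{thm:main}, $\langle g\rangle$ has finite index, which gives (1). Under (4), the same part shows that the kernel has finite index, which gives (2). Finally, $(5)\Rightarrow(1)$ is Proposition \ref{prop:words}(1).
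\end{proof}

For example, a torsion-free group other than $\Z$ acts faithfully on the Busemann points of each of its Cayley graphs, and one of these points has a cyclic (possibly trivial) stabilizer.

For the quantitative results, let $\varphi(r)$ be the maximum of $|F\cap B_r|$ over all finite subgroups $F\le G$. For torsion-free groups, $\varphi\equiv1$.

\begin{theorem}\label{thm:inequalities}
In any Cayley graph of $G$, the following hold for all integers $r,k\ge1$.
\begin{enumerate}
\item $\displaystyle \beta\big(2(k+1)r\big)\ \ge\ \min\Big\{2^k,\ \frac{V(r)}{(2r+1)\,\varphi(2r)}\Big\}$.
\item $\displaystyle \beta(r)\ge\frac{|K\cap B_r|}{2r+1}$ for every left-orderable subgroup $K\le G$.
\item $\beta(r)\ge\mu^r$, where $\mu=\lim_n V(n)^{1/n}$. If $\mu>1$, then there is a continuum of Busemann points.
\end{enumerate}
\end{theorem}

These are proved in Lemma \ref{lem:growth}, Lemma \ref{lem:order} and Proposition \ref{prop:words}(2), respectively.

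\begin{theorem}\label{thm:degree}
Let $d\ge1$ be an integer, and suppose that some Cayley graph of $G$ satisfies
$$ \liminf_{r\to\infty}\ \beta(r)/r^d=0 . $$
If $d\ge2$, assume also that the finite subgroups of $G$ have bounded order. Then $G$ is virtually nilpotent and $V(r)=O(r^d)$.
\end{theorem}

\begin{proof}
The case $d=1$ is contained in Corollary \ref{cor:equivalences}. Let $d\ge2$ and $\varphi\le M$. There are arbitrarily large $R$ with $\beta(R)\le R^d$. For such $R$ put $k=\lfloor d\log_2R\rfloor+1$ and $r=\lfloor R/(2k+2)\rfloor$. Then $\beta(2(k+1)r)\le R^d<2^k$. When $R$ is large we have $R\le r^2$, and Theorem \ref{thm:inequalities}(1) gives
$$ V(r)\le M(2r+1)R^d\le r^{2d+2} . $$
By van den Dries and Wilkie's form of Gromov's theorem \cite{DW84}, a polynomial bound on $V(r)$ for infinitely many $r$ implies that $G$ is virtually nilpotent.

Hence $V(r)\asymp r^D$ for an integer $D$ \cite{Bass72}, and $G$ has a torsion-free nilpotent subgroup $K$ of finite index. Such a group is left-orderable, and $|K\cap B_r|\asymp r^D$. Theorem \ref{thm:inequalities}(2) now gives $\beta(r)\ge cr^{D-1}$ for some $c>0$. So $D-1<d$.
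\end{proof}

Theorem \ref{thm:degree} is sharp for every $d$, since $\Z^{d+1}$ has a Cayley graph with $\beta(r)=O(r^d)$ (Example \ref{exm:lattice}).

We have not been able to remove the assumption on finite subgroups. It holds automatically for groups of polynomial growth, and groups of exponential growth are excluded by Theorem \ref{thm:inequalities}(3). So exactly the following case is left unsettled.

\begin{question}
Can a group of intermediate growth with arbitrarily large finite subgroups have a Cayley graph with $\beta(r)\le r^d$ for some $d$ and infinitely many $r$?
\end{question}

\section{Group Action}

The action is continuous and satisfies $x.b_y=b_{xy}$. It therefore preserves $\p\Gamma$ and the set of Busemann points. We will use the identity
\begin{equation}\label{eqn:cocycle}
h(xy)=h(x)+(x^{-1}.h)(y) .
\end{equation}
It gives $h(vy)=h(v)+h(y)$ for $v\in\stab(h)$ and $y\in G$. In particular, $h$ is a homomorphism on $\stab(h)$.

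The \define{cone} of a horofunction $h$ is the set
$$ C(h)=\{x\in G \ : \ h(x)=-|x|\} . $$
We call $h$ \define{maximal} if the only $f\in\p\Gamma$ with $f\ge h$ pointwise is $f=h$. The action need not preserve maximality, because it changes the normalization at $1$.

The first two parts of the next proposition are known, see \cite[\S2]{BRY}.

\begin{proposition}\label{prop:maximal}
Let $h\in\p\Gamma$.
\begin{enumerate}
\item If $x\in C(h)$, then $b_x\ge h$.
\item $C(h)$ contains an infinite geodesic $\gamma$ starting at $1$, and $\gamma_\infty\ge h$.
\item There is a maximal horofunction $f\ge h$. Every maximal horofunction is a Busemann point.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), we have $h(y)\le h(x)+d(x,y)=b_x(y)$.

For (2), write $h=\lim b_{x_n}$ and choose geodesics from $1$ to $x_n$. Along a subsequence they converge to an infinite geodesic $\gamma$. For each $t$ we have $b_{x_n}(\gamma_t)=-t$ far along this subsequence, so $\gamma_t\in C(h)$. Then $\gamma_\infty\ge h$ by (1).

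For (3), fix weights $w(y)>0$ with $\sum_y w(y)|y|<\infty$. The function $f\mapsto\sum_y w(y)f(y)$ is continuous on the compact set $\{f\in\p\Gamma : f\ge h\}$, and any maximizer is a maximal horofunction. By (2), a maximal horofunction equals some $\gamma_\infty$.
\end{proof}

\section{Maximal horofunctions}

This section proves the lemma behind Theorem \ref{thm:main}.

\begin{lemma}\label{lem:main}
Let $h$ be a maximal horofunction, and let $L=\{v\in\stab(h) : h(v)=0\}$. Then $L$ is locally finite. If $\stab(h)\ne L$, then $L$ is finite and $\stab(h)$ is virtually $\Z$.
\end{lemma}

We need two preparatory lemmas. The first says that maximality forces convergence to be uniform over the cone.

\begin{lemma}\label{lem:uniform}
Let $W\subset G$ be finite.
\begin{enumerate}
\item If $h$ is a maximal horofunction, then there is $m$ such that $b_x=h$ on $W$ for all $x\in C(h)$ with $|x|\ge m$.
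\item If $\tau$ is a maximal element of $\{f|_W : f\in\p\Gamma\}$, then there is $m$ such that $|x|\ge m$ and $b_x|_W\ge\tau$ together imply $b_x|_W=\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
If either statement fails, take counterexamples $x_n$ with $|x_n|\to\infty$ such that $b_{x_n}$ converges to a horofunction $f$. The functions are integer valued, so $f=b_{x_n}$ on $W$ for large $n$. In case (1) we get $f\ne h$, while $f\ge h$ by Proposition \ref{prop:maximal}(1). In case (2) we get $f|_W\ge\tau$ and $f|_W\ne\tau$. Both conclusions contradict maximality.
\end{proof}

The second lemma traps a subgroup in a sphere. It adapts the argument by which \cite[\S3]{BRY} shows that the common zero set of all horofunctions is a locally finite group.

\begin{lemma}\label{lem:sphere}
Let $H$ be a subgroup generated by a finite symmetric set $T$, and let $h\in\p\Gamma$ vanish on $H$. Suppose there is $m$ such that $b_x$ vanishes on $T$ whenever $|x|=m$ and $x\in C(v^{-1}.h)$ for some $v\in H$. Then $H$ is finite.
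\end{lemma}

\begin{proof}
Choose $x\in C(h)$ with $|x|=m$. We claim that $d(v,x)=m$ for all $v\in H$, which proves the lemma. This holds for $v=1$. Suppose it holds for $v$, and let $t\in T$. Since
$$ (v^{-1}.h)(v^{-1}x)=h(x)-h(v)=-m=-|v^{-1}x| , $$
we have $v^{-1}x\in C(v^{-1}.h)$. By assumption, $0=b_{v^{-1}x}(t)=d(vt,x)-m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Let $T\subset L$ be finite and symmetric. The group $\langle T\rangle$ fixes $h$, and $h$ vanishes on it. Lemma \ref{lem:uniform}(1) with $W=T$ supplies the remaining hypothesis of Lemma \ref{lem:sphere}, so $\langle T\rangle$ is finite. Thus $L$ is locally finite.

Suppose now that $\stab(h)\ne L$, and choose $g\in\stab(h)$ with $h(g)=-c<0$. We first show that the cone has bounded width. Take $m$ from Lemma \ref{lem:uniform}(1) for $W=\{g\}$. If $x\in C(h)$ and $|x|\ge m$, then
$$ |g^{-1}x|=|x|+b_x(g)=|x|-c \qquad\text{and}\qquad h(g^{-1}x)=c+h(x)=c-|x| . $$
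So $g^{-1}x$ is a shorter element of $C(h)$. By iterating, every $x\in C(h)$ can be written as $x=g^jy$ with $y\in B_m$, $j\ge0$ and $|x|=|y|+jc$. Once $|x|$ is given, $y$ determines $j$. Hence $C(h)$ has at most $V(m)$ elements of each length.

Let $W\subset L$ be finite. By Lemma \ref{lem:uniform}(1), there is $x\in C(h)$ with $b_x=h=0$ on $W$. For $v\in W$ we then have $|v^{-1}x|=|x|$ and $h(v^{-1}x)=h(x)$. So the points $v^{-1}x$ are $|W|$ distinct elements of $C(h)$ of the same length, and $|W|\le V(m)$. Thus $L$ is finite. Since $\stab(h)/L\cong\Z$, the subgroup $\langle g\rangle$ has finite index in $\stab(h)$.
\end{proof}

\section{Growth of the Busemann boundary}

The main goal of this section is Theorem \ref{thm:inequalities}(1), which we restate as follows.

\begin{lemma}\label{lem:growth}
If $\beta(2(k+1)r)<2^k$, then $V(r)\le(2r+1)\,\varphi(2r)\,\beta(2(k+1)r)$.
\end{lemma}

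A small stabilizer is not enough for this, since distinct translates of $h$ may agree on a large ball. What we must control is the set of \define{local periods}
$$ P(h,r,\rho)=\{t\in B_{2r} \ : \ h(tz)=h(t^{-1}z)=h(z)\ \text{ for all } z\in B_\rho\} . $$
This set is symmetric. Taking $z=1$ shows that $h$ vanishes on it.

\begin{lemma}\label{lem:count}
Let $h$ be a Busemann point, $K\le G$ a subgroup, $r\ge1$ and $\rho\ge0$. Then
$$ |K\cap B_r|\le(2r+1)\,\beta(\rho+r)\,|K\cap P(h,r,\rho)| . $$
\end{lemma}

\begin{proof}
For $y\in K\cap B_r$ let $\Phi(y)=\big(h(y),\,(y^{-1}.h)|_{B_{\rho+r}}\big)$. Since $y^{-1}.h$ is a Busemann point, $\Phi$ takes at most $(2r+1)\beta(\rho+r)$ values.

If $\Phi(y)=\Phi(u)$, then $h(yw)=h(uw)$ for all $w\in B_{\rho+r}$, by \eqref{eqn:cocycle}. Substituting $w=y^{-1}z$ and $w=u^{-1}z$ with $z\in B_\rho$ shows that $uy^{-1}\in K\cap P(h,r,\rho)$. So each fiber of $\Phi$ has at most $|K\cap P(h,r,\rho)|$ elements.
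\end{proof}

A left-invariant order rules out local periods altogether.

\begin{lemma}\label{lem:order}
If $K\le G$ is left-orderable, then $|K\cap B_r|\le(2r+1)\beta(r)$ for all $r\ge1$.
\end{lemma}

\begin{proof}
We may assume $K\ne\{1\}$. Fix a left-invariant total order $\prec$ on $K$, and let $v_n$ be the largest element of $K\cap B_n$. If $v\succ1$, then $v_nv\succ v_n$, so $|v_nv|>n\ge|v_n|$. This shows that $|v_n|\to\infty$ and that $b_{v_n^{-1}}(v)\ge1$.

Pass to a limit and apply Proposition \ref{prop:maximal}(2). We obtain a Busemann point $h$ with $h(v)\ge1$ for all $v\succ1$. For $1\ne t\in K$, either $t\succ1$ or $t^{-1}\succ1$, so $K\cap P(h,r,0)=\{1\}$. Now apply Lemma \ref{lem:count} with $\rho=0$.
\end{proof}

In general, we find a scale at which the local periods permute a set of maximal horofunctions, and then apply Lemma \ref{lem:sphere}.

\begin{proof}[Proof of Lemma \ref{lem:growth}]
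\emph{Step 1: choosing the scale.}
Let $\tau$ be a maximal element of the finite set $\{f|_{B_{2r}} : f\in\p\Gamma\}$. Let $\mathcal M$ be the set of maximal horofunctions that restrict to $\tau$. By Proposition \ref{prop:maximal}(3), $\mathcal M$ is non-empty and consists of Busemann points.

Let $N_j$ be the number of restrictions of elements of $\mathcal M$ to $B_{2jr}$. Then $N_1=1$ and $N_{k+1}<2^k$, so $N_{j+1}<2N_j$ for some $1\le j\le k$. Put $\rho=2jr$. One of the $N_j$ restrictions to $B_\rho$ must extend in only one way to $B_{\rho+2r}$. That is, there is $h\in\mathcal M$ such that every element of
$$ \mathcal U=\{f\in\mathcal M \ : \ f=h\text{ on }B_\rho\} $$
agrees with $h$ on $B_{\rho+2r}$. Let $T=P(h,r,\rho)$ and $H=\langle T\rangle$. Note that $\tau$ vanishes on $T$.

\emph{Step 2: $\mathcal U$ is $H$-invariant.}
Let $f\in\mathcal U$ and $t\in T$. For $z\in B_\rho$ we have $tz\in B_{\rho+2r}$, so
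$$ (t^{-1}.f)(z)=f(tz)-f(t)=h(tz)=h(z) . $$
It remains to check that $t^{-1}.f$ is maximal. Let $f'\in\p\Gamma$ satisfy $f'\ge t^{-1}.f$. Then $f'\ge\tau$ on $B_{2r}$, and the maximality of $\tau$ gives $f'=\tau$ there. In particular $f'(t^{-1})=0$. Hence, for every $y\in G$,
$$ (t.f')(y)=f'(t^{-1}y)\ \ge\ (t^{-1}.f)(t^{-1}y)=f(y)-f(t)=f(y) . $$
Since $f$ is maximal, $t.f'=f$, that is, $f'=t^{-1}.f$. So $t^{-1}.f\in\mathcal U$.

\emph{Step 3: $H$ is finite.}
By Step 2, $v^{-1}.h$ restricts to $\tau$ for every $v\in H$. By \eqref{eqn:cocycle}, $h(vt)=h(v)$ for all $v\in H$ and $t\in T$, so $h$ vanishes on $H$.

Take $m$ from Lemma \ref{lem:uniform}(2) for $W=B_{2r}$ and $\tau$. Suppose that $|x|=m$ and $x\in C(v^{-1}.h)$ with $v\in H$. Proposition \ref{prop:maximal}(1) gives $b_x\ge\tau$ on $B_{2r}$, so $b_x=\tau$ there. Thus $b_x$ vanishes on $T$, and Lemma \ref{lem:sphere} shows that $H$ is finite.

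Consequently $|T|\le|H\cap B_{2r}|\le\varphi(2r)$. Since $\rho+r\le2(k+1)r$, Lemma \ref{lem:count} with $K=G$ completes the proof.
\end{proof}

\section{Linear and exponential growth}

At the two ends of the growth scale, finite subgroups can be bypassed by counting words. The tool is the lexicographically least geodesic, which is familiar from the coding of horofunctions on hyperbolic groups \cite{CP01}. The proof of part (1) below follows the Morse--Hedlund argument \cite{MH38}.

\begin{proposition}\label{prop:words}
Let $\mu=\lim_nV(n)^{1/n}$.
\begin{enumerate}
\item If $\beta(r)\le r$ for some $r\ge1$, then $G$ is virtually $\Z$.
\item $\beta(r)\ge\mu^r$ for all $r\ge1$. If $\mu>1$, then there is a continuum of Busemann points.
\end{enumerate}
\end{proposition}

\begin{proof}
Order $S$. Call a word \emph{normal} if it is lexicographically least among the shortest words representing its element. Subwords of normal words are normal, and the normal words of length $n$ are in bijection with the sphere of radius $n$.

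Let $X\subset S^{\N}$ be the set of infinite words all of whose prefixes are normal. It is non-empty, compact and shift-invariant. Let $X_r$ be the set of prefixes of length $r$ of its elements, and put $p(r)=|X_r|$. By K\"onig's lemma, for each $r$ there is $m(r)$ with the following property:
\begin{itemize}
\item[$(*)$] in a normal word, any subword of length $r$ that is followed by at least $m(r)$ letters belongs to $X_r$.
\end{itemize}

Each $\omega\in X$ labels a geodesic $\gamma$ starting at $1$. We claim that the prefix of $\omega$ of length $r$ is the least word of length $r$ representing an element $x$ with $\gamma_\infty(x)=-r$. The prefix is such a word. If $u$ is any such word, then $d(x,\gamma_n)=n-r$ for large $n$, so $u$ begins a shortest word for $\gamma_n$. By normality, $u$ does not precede the prefix. This proves the claim. Thus $\gamma_\infty|_{B_r}$ determines the prefix. It follows that $p(r)\le\beta(r)$, and that $\omega\mapsto\gamma_\infty$ is injective on $X$.

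(1) The function $p$ is non-decreasing and $p(0)=1$. If $p(r)\le r$, then $p(k+1)=p(k)$ for some $k<r$. So every word in $X_k$ has exactly one extension in $X_{k+1}$. By $(*)$, a normal word of a given length is determined by its first $k$ letters and its last $m(k+1)$ letters. The spheres therefore have bounded size. An infinite group of linear growth is virtually $\Z$, see \cite[Theorem 1.2]{TY16}.

(2) Cut a normal word of length $n\ge m(r)$ into blocks of length $r$, followed by a tail whose length is between $m(r)$ and $m(r)+r$. By $(*)$, the sphere of radius $n$ has at most $p(r)^{n/r}|S|^{m(r)+r}$ elements. Hence $\mu^r\le p(r)\le\beta(r)$.

If $\mu>1$, this shows that the shift on $X$ has positive topological entropy. On a countable space every ergodic probability measure is carried by a finite orbit, so the variational principle \cite{Walters} shows that $X$ is uncountable. Being compact and metrizable, $X$ has the cardinality of the continuum.
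\end{proof}

We end with the example showing that Theorem \ref{thm:degree} is sharp.

\begin{example}\label{exm:lattice}
In $\Z^n$ with its standard generators, $b_x(y)=\sum_i(|y_i-x_i|-|x_i|)$. The restriction of $b_x$ to $B_r$ does not change when each $x_i$ is replaced by the nearest point of $[-r,r]$. If $|x|\ge nr$, then at least one of the new coordinates is $\pm r$. Hence
$$ \beta(r)\le(2r+1)^n-(2r-1)^n=O(r^{n-1}) . $$
With $n=d+1$, this shows that the hypothesis of Theorem \ref{thm:degree} cannot be weakened to $\beta(r)=O(r^d)$.

Also, every horofunction of this graph is a limit along which some coordinate $x_i$ tends to $\pm\infty$, so it is fixed by the $i$-th generator. The alternative ``virtually $\Z$'' therefore cannot be omitted from Theorem \ref{thm:main}.
\end{example}

\end{document}
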